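\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}
\usepackage[margin=2.5cm]{geometry}

\title{On non-triviality, growth, and global annihilators of Selmer groups\\ over division fields of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\wX}{\widetilde{X}}
\newcommand{\bbr}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
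\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a non-zero abelian variety over a number field $F$, $p$ any prime number, and $X$ the dual Selmer group of $A$ over $F(A[p^\infty])$. We prove that $X$ is not pseudo-null and has infinite $\Z_p$-rank, unless $A$ is geometrically isogenous to a power of an elliptic curve with complex multiplication by a field in which $p$ splits. This extends a theorem of Greenberg on elliptic curves to all dimensions, primes and reduction types. For potentially ordinary $A$ outside this exception, the $p$-Selmer rank over $F(A[p^n])$ grows at least like $p^{(d-1)n}$, where $d$ is the dimension of the Galois group of the tower. We also prove that $X$ has no non-zero global annihilator for a large class of abelian varieties. No cotorsion conjecture is assumed.
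\end{abstract}

\section{Introduction}
Fix a prime number $p$, a number field $F$, and an abelian variety $A/F$ of dimension $g\geq1$. Put
\[
F_n=F(A[p^n]),\qquad F_\infty=F(A[p^\infty]),\qquad G=\Gal(F_\infty/F),\qquad \Lambda=\Z_p\bbr{G}.
\]
The group $G$ is a compact $p$-adic Lie group. We write $d$ for its dimension and $\fg$ for its Lie algebra.

For an algebraic extension $L/F$, let $\Sel(A/L)\subseteq H^1(L,A[p^\infty])$ be the $p^\infty$-Selmer group. The Pontryagin dual $X=\Sel(A/F_\infty)^\vee$ is a finitely generated $\Lambda$-module. We write $X_f$ for its quotient by the $\Z_p$-torsion submodule. At the finite layers, we put
\[
s_n=\dim_{\F_p}\Sel(A/F_n)[p]=\rank A(F_n)+\dim_{\F_p}\Sha(A/F_n)[p].
\]

The study of $X$ goes back to Harris \cite{Har}. This paper concerns lower bounds for its size.

\subsection{Non-triviality of Selmer groups}
For elliptic curves, the basic lower bound is the following.

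\begin{thm}[Greenberg; see {\cite[Appendix]{CH}}]\label{thm Greenberg}
Suppose that $A$ is an elliptic curve without complex multiplication and $p\geq5$. Then $X\otimes_{\Z_p}\Q_p$ is infinite-dimensional.
\end{thm}

For elliptic curves with complex multiplication, $X$ can vanish. The standard example is $y^2=x^3-x$ over $\Q(\sqrt{-1})$ with $p=5$. This leaves the following problem.

\begin{problem}\label{problem nontrivial}
For which pairs $(A,p)$ does the conclusion of Theorem~\ref{thm Greenberg} hold? In particular, can $X$ vanish for a geometrically simple abelian variety of dimension at least $2$?
\end{problem}

We call $A$ \emph{potentially ordinary} if, at each place above $p$, the abelian part of its potential semistable reduction is ordinary. When this fails, an Euler characteristic computation gives $X$ positive rank (compare \cite{CH,OV2}). The difficulty lies in the potentially ordinary case, where $X$ is expected to be torsion.

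In that case, Ochi and Venjakob \cite{OV1} showed under suitable hypotheses that $X$ has no non-zero pseudo-null submodule. Their result does not exclude $X=0$. In a commutative setting, Yanagisawa \cite[Proposition~1.4]{Yan} proved that the $\Sigma$-ramified Iwasawa module over the compositum of all $\Z_p$-extensions of a CM-field is non-zero, provided the field has degree at least $4$, the prime $p$ is odd and totally split, and $\Sigma$ is a $p$-adic CM-type. We know of no earlier answer to Problem~\ref{problem nontrivial} for general abelian varieties.

\subsection{Global annihilators}
A $\Lambda$-module $M$ is \emph{faithful} if $\Ann_\Lambda M=0$. Over a non-commutative Iwasawa algebra, a torsion module can be faithful. The annihilator of $X$ was an early object of study in non-commutative Iwasawa theory (see \cite{Har,CSS} and the introduction of \cite{Lim}).

\begin{problem}\label{problem faithful}
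Suppose that $G$ is a torsion-free pro-$p$-group. When is $X$ faithful?
\end{problem}

Faithful dual Selmer groups over soluble extensions were found by Hachimori--Venjakob \cite{HV} and Lim \cite{Lim}. For division fields, the closest result is due to Backhausz and Z\'abr\'adi \cite{BZ}. They prove faithfulness for elliptic curves with non-integral $j$-invariant, under hypotheses that include $p\geq5$ and good ordinary reduction above $p$. Their proof combines an algebraic functional equation with Ardakov's criterion \cite{Ard}, which requires the semisimple part of $\fg$ to be split.

\subsection{Main results}
We call $(A,p)$ \emph{exceptional} if $A$ is isogenous over $\overline F$ to $E^g$, where $E$ is an elliptic curve with complex multiplication by an imaginary quadratic field in which $p$ splits. Our first theorem answers Problem~\ref{problem nontrivial}: the conclusion can fail only for exceptional pairs.

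\begin{thm}\label{thm nontrivial}
Suppose that $(A,p)$ is not exceptional, or that $F_\infty$ has more than two places above $p$. Then $X_f$ is not pseudo-null. Moreover, $X\otimes_{\Z_p}\Q_p$ is infinite-dimensional and $s_n\to\infty$.
\end{thm}

In the potentially ordinary case we also obtain a rate of growth.

\begin{thm}\label{thm growth}
In the situation of Theorem~\ref{thm nontrivial}, suppose that $A$ is potentially ordinary. Then there is a constant $c>0$ such that
\[
s_n\geq c\,p^{(d-1)n}\qquad\text{for all large }n.
\]
If $X$ is finitely generated over $\Z_p\bbr{\Gal(F_\infty/F(\mu_{p^\infty}))}$, then also $s_n=O(p^{(d-1)n})$.
\end{thm}

Our third theorem concerns Problem~\ref{problem faithful}.

\begin{thm}\label{thm faithful}
Suppose that $G$ is a torsion-free pro-$p$-group, as is the case if $A[2p]\subseteq A(F)$. If $X$ is not faithful, then the following hold.
\begin{enumerate}[label=(\roman*)]
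\item $A$ is potentially ordinary and has potentially good reduction at every place not above $p$.
\item If $\End(A_{\overline F})=\Z$, then $A$ also has potentially good reduction at every place above $p$. Each of these reductions is geometrically isogenous to a power of an ordinary elliptic curve.
\end{enumerate}
\end{thm}

Thus a single place of bad semistable reduction away from $p$ makes $X$ faithful, for every $A$ and every $p$. If $g\geq2$ and $\End(A_{\overline F})=\Z$, so does a single place above $p$ with geometrically simple good reduction.

\begin{rem}
Theorem~\ref{thm faithful} is a partial answer to Problem~\ref{problem faithful}. In particular, it leaves open the case of potentially ordinary non-CM elliptic curves with integral $j$-invariant. We do not address the stronger property of complete faithfulness considered in \cite{CSS,Ard}.
\end{rem}

The proofs rest on an exact sequence $0\to X\to\wX\to K\to0$. Here $\wX$ is dual to an extended Selmer group in the sense of Nekov\'a\v r \cite{Nek}, and $K$ is built from modules induced from decomposition groups. For elliptic curves, the modules induced from places away from $p$ also occur in \cite{BZ}. If $X$ is torsion, then $K$ is pseudo-null, while $\wX$ embeds in a module of projective dimension at most $1$. It follows that $K$ vanishes whenever $X_f$ is pseudo-null, and that every annihilator of $X$ kills $K$. Both conditions can be tested on the decomposition groups. Deducing non-vanishing from a bound on projective dimension that comes from cohomological dimension $2$ is also the technique of \cite[\S4.1]{Yan}.

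\subsection*{Structure of the paper}
Section~\ref{section prelim} contains the algebra, including a faithfulness criterion for induced modules. Section~\ref{section AV} treats the local structure of the Tate module. Theorems~\ref{thm nontrivial}, \ref{thm growth} and \ref{thm faithful} are proved in Sections~\ref{section nontrivial}, \ref{section growth} and \ref{section faithful}. Section~\ref{section examples} gives examples.

\section{Preliminaries}\label{section prelim}
In this section $G$ is any uniform pro-$p$-group of dimension $d$ with $[G,G]\subseteq G^{p^2}$. Put $\Lambda=\Z_p\bbr G$ and $\Omega=\F_p\bbr G$.

\subsection{Modules over Iwasawa algebras}\label{subsection modules}
We use the following standard facts \cite{Laz,Ven,AB}. The rings $\Lambda$ and $\Omega$ are noetherian local domains. If $\fm$ is the maximal ideal of $\Lambda$, then $\gr_\fm\Lambda$ is a commutative polynomial ring over $\F_p$ in $d+1$ variables.

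For a finitely generated $\Lambda$-module $M\neq0$, let $\delta(M)$ be the Krull dimension of $\gr M$ for any good filtration. Let $j(M)$ be the least $i$ with $\Ext^i_\Lambda(M,\Lambda)\neq0$, and put $j(0)=\infty$. For $M\ne0$ we have
\[
j(M)+\delta(M)=d+1.
\]
The module $M$ is torsion if and only if $j(M)\geq1$. It is called \emph{pseudo-null} if $j(M)\geq2$. Both classes are closed under subquotients and extensions. The number $j(M)$ is unchanged on passing to an open subgroup, so these notions make sense for every compact $p$-adic Lie group.

Let $H\subseteq G$ be a closed subgroup, and let $D\neq0$ be a continuous $H$-module that is free of finite rank over $\Z_p$. Since $H$ is a Poincar\'e duality group and $\Lambda$ is faithfully flat over $\Z_p\bbr H$, we have
\begin{equation}\label{eq induced}
j\bigl(\Lambda\otimes_{\Z_p\bbr H}D\bigr)=\dim H.
\end{equation}

The next lemma is the usual construction of a minimal complex.

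\begin{lem}\label{lem minimal}
Let $P_\bullet$ be a complex of projective compact $\Lambda$-modules in degrees $\geq0$. Suppose that each $r_i=\dim_{\F_p}H_i(P_\bullet/\fm P_\bullet)$ is finite. Then $P_\bullet$ is quasi-isomorphic to a complex with terms $\Lambda^{r_i}$.
\end{lem}
\begin{proof}
Choose a closed complement to the cycles in $P_i/\fm P_i$, and lift it to a free compact direct summand $Q_i$ of $P_i$. The map
\[
Q_i\oplus Q_{i+1}\to P_i,\qquad (a,b)\mapsto a+\partial b
\]
is injective modulo $\fm$, so it is split injective. The images form an acyclic subcomplex. The $i$-th term of the quotient complex is projective, and its reduction modulo $\fm$ has dimension $r_i$. It is therefore free of rank $r_i$.
\end{proof}

The following is a form of a lemma of Robson used in \cite{CSS}. We include a direct proof.

\begin{lem}\label{lem ann}
Let $M\subseteq M'$ be finitely generated $\Lambda$-modules. Suppose that $M'/M$ is pseudo-null and that $M'$ has no non-zero pseudo-null submodule. Then $\Ann_\Lambda M=\Ann_\Lambda M'$.
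\end{lem}
\begin{proof}
Put $J=\Ann_\Lambda M$ and take $x\in M'$. Let $\fa$ be the left ideal $\{a\in\Lambda\mid ax\in M\}$. Then $\Lambda/\fa$ is pseudo-null, and $Jx$ is a quotient of $J/J\fa$.

Give all ideals the filtration induced from $\Lambda$. We have $\gr J\cdot\gr\fa\subseteq\gr(J\fa)$. As $\gr\Lambda$ is commutative, $\gr\fa$ kills $\gr(J/J\fa)=\gr J/\gr(J\fa)$. Hence $J/J\fa$ is pseudo-null. So is the submodule $Jx$ of $M'$, which must then be zero.
\end{proof}

\subsection{A lemma on induced modules}
For Borel subgroups of split semisimple groups, a faithfulness theorem in characteristic $0$ is due to Ardakov and Wadsley \cite{AW}. We need a statement modulo $p$ for arbitrary subgroups. Its proof restricts a power series to suitable one-parameter subgroups, as in Monsky's work on $\Z_p^d$-extensions \cite{Mon}.

\begin{lem}\label{lem faithful}
Let $H\subseteq G$ be a closed subgroup whose Lie algebra contains no non-zero ideal of the Lie algebra of $G$. Then $\F_p\bbr{G/H}$ is a faithful $\Omega$-module.
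\end{lem}
\begin{proof}
We may assume $G\neq1$, so that $m=\dim G/H\geq1$. The action of $G$ on $G/H$ is analytic. We can therefore identify a neighbourhood $B$ of the base point with $\Z_p^m$, and find an open subgroup $U\subseteq G$ preserving $B$ and an integer $e\geq0$, such that
\[
p^e(ux)_j=\sum_{\alpha\in\Z_{\geq0}^m}\phi_{j,\alpha}(u)\,x^\alpha\qquad(u\in U,\ x\in B,\ 1\leq j\leq m)
\]
with continuous functions $\phi_{j,\alpha}\colon U\to\Z_p$.

The kernel of the action of $U$ on $B$ is normal in $U$ and lies in $H$. By hypothesis it is finite, hence trivial. Thus the functions $\phi_{j,\alpha}$ separate the points of $U$.

Suppose that the annihilator $J$ of $\F_p\bbr{G/H}$ is non-zero. Since $\Omega$ is a domain, $J$ contains a left ideal isomorphic to $\Omega$. Comparing ranks shows that $\Omega/J$ is torsion over $\F_p\bbr U$. Hence there is a non-zero $\mu\in J\cap\F_p\bbr U$. We regard $\mu$ as an $\F_p$-valued measure on $U$. For every $x\in B$, its push-forward under $u\mapsto ux$ is zero.

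Choose positive real numbers $b_1,\dots,b_m,c_1,\dots,c_m$ that are linearly independent over $\Q$. Give the pair $(j,\alpha)$ the weight $b_j+\sum_i\alpha_ic_i$. The weights are distinct, and only finitely many lie below any bound. List them as $w_1<w_2<\cdots$, with corresponding functions $\phi_1,\phi_2,\dots$.

These functions embed $U$ in a product of copies of $\Z_p$. So for some $n$, the push-forward of $\mu$ under $(\phi_1,\dots,\phi_n)$ is non-zero. Equivalently,
\[
f(t_1,\dots,t_n)=\int_U\prod_{k=1}^n(1+t_k)^{\phi_k(u)}\,d\mu(u)\ \in\ \F_p\bbr{t_1,\dots,t_n}
\]
is non-zero.

For a positive integer $N$, take the point $x=(p^{\lceil Nc_i\rceil})_i$ of $B$ and put
\[
\ell(u)=\sum_{j=1}^m p^{\lceil Nb_j\rceil+e}(ux)_j=\sum_{k\geq1}q_k\phi_k(u).
\]
Here $q_k=p^{\lceil Nb_j\rceil+\sum_i\alpha_i\lceil Nc_i\rceil}$ if $(j,\alpha)$ is the $k$-th pair. We have $q_k\geq p^{Nw_k}$ for all $k$, and $q_k=p^{Nw_k+O(1)}$ for fixed $k$. Put $q'=\min_{k>n}q_k$. As $N\to\infty$, the ratios $q_2/q_1,\dots,q_n/q_{n-1}$ and $q'/q_n$ all tend to infinity.

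Since $\ell(u)$ depends only on $ux$, we have $\int_U(1+t)^{\ell(u)}\,d\mu(u)=0$. In characteristic $p$ we have $(1+t)^{q_k}=1+t^{q_k}$. Therefore
\begin{equation}\label{eq substitution}
f(t^{q_1},\dots,t^{q_n})\equiv0\pmod{t^{q'}}.
\end{equation}

Order exponent vectors lexicographically, starting from the last coordinate. Let $a=(a_1,\dots,a_n)$ be the least one occurring in $f$, and put $|a|=\sum_ia_i$ and $q_0=0$. Let $a'$ be another one, and let $k$ be the last index with $a'_k\neq a_k$. For $N$ large, independently of $a'$, we have
\[
\sum_i(a'_i-a_i)q_i\geq q_k-|a|q_{k-1}>0,\qquad \sum_ia_iq_i\leq|a|q_n<q'.
\]
So $f(t^{q_1},\dots,t^{q_n})$ has order exactly $\sum_ia_iq_i<q'$. This contradicts \eqref{eq substitution}.
\end{proof}

\section{Lemmas on abelian varieties}\label{section AV}
We return to the notation of the introduction. Put $T=T_pA$, $V=T\otimes\Q_p$ and $W=V/T=A[p^\infty]$. By the Weil pairing, $F_\infty$ contains $\mu_{p^\infty}$. By Faltings \cite{Fal}, $\fg$ is reductive and
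\begin{equation}\label{eq Faltings}
\End_\fg(V)=\End(A_{\overline F})\otimes\Q_p.
\end{equation}

For a finite place $w$ of $F_\infty$, let $G_w$ be its decomposition group and $\fg_w$ the Lie algebra of $G_w$. For each finite place $v$ of $F$ we fix a place of $\overline F$ above it, and we use the subscript $v$ for that place too.

For $w\mid p$, let $V_w^+$ be the smallest $G_w$-stable subspace of $V$ such that inertia acts on $V_w^-=V/V_w^+$ through a finite quotient. It is unchanged by finite extension of the base field. For $w\nmid p$, put $V_w^+=0$. In both cases put
\[
T_w^+=T\cap V_w^+,\qquad C_w=V_w^+/T_w^+,\qquad D_w=W/C_w.
\]

We need two facts from Coates--Greenberg \cite[\S4]{CG}.
\begin{enumerate}[label=(CG\arabic*),leftmargin=*]
\item\label{CG1} For $w\mid p$, the space $V_w^+$ is the rational Tate module of the formal group of a semistable model. In particular $\dim V_w^-\leq g$. Equality holds for all $w\mid p$ exactly when $A$ is potentially ordinary. In that case the formal groups are of multiplicative type, so an open subgroup of inertia acts on $V_w^+$ by the cyclotomic character.
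\item\label{CG2} The image of $A(F_{\infty,w})\otimes\Q_p/\Z_p$ in $H^1(F_{\infty,w},W)$ is the kernel of the map to $H^1(F_{\infty,w},D_w)$. For $w\mid p$ this is \cite[Proposition~4.3]{CG}, which applies because $F_{\infty,w}$ contains $\mu_{p^\infty}$ and is thus deeply ramified. For $w\nmid p$ both groups are zero.
\end{enumerate}

\begin{lem}\label{lem span}
We have $V=\sum_{w\mid p}V_w^+$, where $w$ runs over the places of $F_\infty$.
\end{lem}
\begin{proof}
The sum is $G$-stable. Let $V'$ be the quotient. The character $\det V'$ has finite image on every inertia group and is unramified almost everywhere. By class field theory it has finite order. On the other hand, the eigenvalues of Frobenius at a good place $v\nmid p$ have complex absolute value $(Nv)^{1/2}$. Hence $V'=0$.
\end{proof}

Consider the following conditions.
\begin{enumerate}[label=(H\arabic*),leftmargin=*]
\item\label{H1} $G$ is uniform, $[G,G]\subseteq G^{p^2}$, $G$ acts trivially on $T/pT$, and $\mu_{2p}\subseteq F$.
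\item\label{H2} $T=\sum_{w\mid p}T_w^+$.
\end{enumerate}
Put $G_n=\Gal(F_\infty/F_n)$. For large $n$ we have
\begin{equation}\label{eq Gn}
G_n=\exp\bigl(\fg\cap p^n\End(T)\bigr).
\end{equation}
So \ref{H1} holds after replacing $F$ by $F_n$ with $n$ large.

\begin{lem}\label{lem reduction}
To prove the first assertion of Theorem~\ref{thm nontrivial}, and to prove Theorem~\ref{thm faithful}, we may assume \ref{H1} and \ref{H2}.
\end{lem}
\begin{proof}
By Lemma~\ref{lem span}, $T'=\sum_{w\mid p}T_w^+$ is a $G$-stable lattice in $V$. It is the Tate module of an abelian variety $A'/F$ with an isogeny $A'\to A$ of $p$-power degree. We have $F(A'[p^\infty])=F_\infty$ and $T'\cap V_w^+=T_w^+$. Thus $A'$ satisfies \ref{H2}.

There are maps in both directions between the dual Selmer groups of $A$ and $A'$ whose composites are a power of $p$. So the two modules $X_f$ embed in each other. Also, $X$ is faithful if and only if $X_f$ is. We may therefore replace $A$ by $A'$.

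Next, replace $F$ by a finite extension inside $F_\infty$ so that \ref{H1} holds. This does not affect \ref{H2} or pseudo-nullity. If the original $G$ is a torsion-free pro-$p$-group, then $\Z_p\bbr G$ is a domain \cite{Neu}. As in the proof of Lemma~\ref{lem faithful}, a non-zero ideal then meets the Iwasawa algebra of every open subgroup non-trivially. So a non-faithful module remains non-faithful.
\end{proof}

From now on we assume \ref{H1}. In particular $F$ is totally imaginary. Let $S$ consist of the places of $F$ above $p$ and the places of bad reduction.

\begin{lem}\label{lem local}
Let $v\in S$.
\begin{enumerate}[label=(\roman*)]
\item If $v\nmid p$, then $\fg_v$ is non-abelian of dimension $2$. In particular its centre is zero.
\item If $v\mid p$, then $\fg_v\neq0$. If $A$ is potentially ordinary, then $\fg_v$ is soluble of dimension at least $2$.
\end{enumerate}
\end{lem}
\begin{proof}
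(i) The pro-$p$-group $G_v$ is generated by a Frobenius element $\sigma$ and a generator $\tau$ of inertia, with $\sigma\tau\sigma^{-1}=\tau^{Nv}$. The criterion of N\'eron--Ogg--Shafarevich gives $\tau\neq1$, so $\tau$ has infinite order. Hence $\fg_v$ is spanned by $\log\sigma$ and $\log\tau$, and their bracket is $\log_p(Nv)\log\tau\neq0$.

(ii) The inertia subgroup of $G_v$ is infinite because $\mu_{p^\infty}\subseteq F_\infty$. Suppose that $A$ is potentially ordinary. By \ref{CG1}, $\fg_v$ acts on $V_v^+$ and $V_v^-$ through abelian quotients, so it is soluble.

If $\dim G_v=1$, then inertia is open in $G_v$. Some open subgroup is then topologically generated by an element $\gamma$ acting trivially on $V_v^-\neq0$. So $\gamma$ has the eigenvalue $1$ on $V$. This gives infinitely many torsion points of $A$ over a finite extension of $F_v$, which is impossible.
\end{proof}

\begin{lem}\label{lem exceptional}
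Suppose that $A$ is potentially ordinary and that $F_\infty$ has at most two places above $p$. Then $(A,p)$ is exceptional.
\end{lem}
\begin{proof}
Each $V_w^+$ with $w\mid p$ has dimension $g$. By Lemma~\ref{lem span} there are exactly two places $w_1,w_2$ above $p$, and $V=V_1\oplus V_2$ with $V_i=V_{w_i}^+$. Both decomposition groups are open, so $\fg=\fg_{w_1}=\fg_{w_2}$ preserves this decomposition.

Since $V_1\simeq V_{w_2}^-$ is potentially unramified at $w_2$, the image of $\fg$ in $\End(V_1)$ has dimension at most $1$. The same holds for $V_2$. By \ref{CG1}, an open subgroup of inertia at $w_1$ acts by the cyclotomic character on $V_1$ and trivially on $V_2\simeq V_{w_1}^-$. The symmetric statement holds at $w_2$. Thus $\fg$ is spanned by the projections onto $V_1$ and $V_2$, and \eqref{eq Faltings} gives
\[
\End(A_{\overline F})\otimes\Q_p\simeq M_g(\Q_p)\times M_g(\Q_p).
\]

Write $A_{\overline F}$ up to isogeny as $\prod_iA_i^{n_i}$, with the $A_i$ simple, pairwise non-isogenous and of dimension $g_i$. In characteristic $0$ we have $\rank\End(A_i)\leq2g_i$. Hence
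\[
2g^2=\sum_in_i^2\rank\End(A_i)\leq2\sum_in_i^2g_i\leq2\Bigl(\sum_in_ig_i\Bigr)^2=2g^2.
\]
Equality forces a single factor, which is an elliptic curve with complex multiplication. Its CM-field is the centre of $\End(A_{\overline F})\otimes\Q$. Since this centre becomes $\Q_p\times\Q_p$ over $\Q_p$, the prime $p$ splits in it.
\end{proof}

\section{Non-triviality of Selmer groups over division fields}\label{section nontrivial}
In this section we assume \ref{H1} and \ref{H2}.

\subsection{The extended Selmer group}
Let $F_S/F$ be the maximal extension unramified outside $S$. Put $\cG=\Gal(F_S/F)$, and let $\cG_v$ be the absolute Galois group of $F_v$. By \ref{CG2},
\begin{equation}\label{eq Selmer}
\Sel(A/F_\infty)=\Ker\Bigl(H^1(F_S/F_\infty,W)\to\prod_{w\mid S}H^1(F_{\infty,w},D_w)\Bigr).
\end{equation}

Let $\mathbb W$ and $\mathbb D_v$ be the groups of locally constant functions from $G$ to $W$ and to $D_v$. The groups $\cG$ and $\cG_v$, respectively, act on them by $(\sigma f)(x)=\sigma f(\sigma^{-1}x)$. These actions commute with the action of $G$ by right translation. Using continuous cochains, form the Selmer complex
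\[
\mathcal C^\bullet=\Cone\Bigl(C^\bullet(\cG,\mathbb W)\to\bigoplus_{v\in S}C^\bullet(\cG_v,\mathbb D_v)\Bigr)[-1]
\]
as in \cite{Nek}. Let $P_\bullet$ be its Pontryagin dual, and put $\wX=H_1(P_\bullet)$.

We have $H^0(\cG,\mathbb W)\simeq W$, and $H^0(\cG_v,\mathbb D_v)$ is dual to
\[
I_v=\Lambda\otimes_{\Z_p\bbr{G_v}}D_v^\vee.
\]
By Shapiro's lemma and \eqref{eq Selmer}, the kernel of $H^1(\cG,\mathbb W)\to\bigoplus_vH^1(\cG_v,\mathbb D_v)$ is $\Sel(A/F_\infty)$. The long exact sequence of the cone therefore gives
\begin{equation}\label{eq main}
0\to X\to\wX\to K\to0,\qquad K=\Ker\Bigl(\bigoplus_{v\in S}I_v\to W^\vee\Bigr).
\end{equation}
As $D_v$ is divisible, the modules $I_v$ and $K$ have no $\Z_p$-torsion.

\begin{lem}\label{lem complex}
The complex $P_\bullet$ is quasi-isomorphic to a complex $\Lambda^{r_2}\to\Lambda^{r_1}\to\Lambda^{r_0}$ in degrees $2,1,0$, with
\[
r_1-r_0-r_2=\sum_{v\mid p}[F_v:\Q_p]\,(g-\dim V_v^-).
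\]
\end{lem}
\begin{proof}
Each $\mathcal C^i$ is a finite sum of groups of locally constant functions on $Y\times G$, with $Y$ profinite and values in a divisible group. The group $G$ acts by translation on the second factor. So each $P_i$ is a projective compact $\Lambda$-module. The complex $P_\bullet/\fm P_\bullet$ is dual to
\[
\overline{\mathcal C}^\bullet=\Cone\Bigl(C^\bullet(\cG,W[p])\to\bigoplus_{v\in S}C^\bullet(\cG_v,D_v[p])\Bigr)[-1].
\]

The groups $\cG$ and $\cG_v$ have finite cohomology with these coefficients, and $p$-cohomological dimension at most $2$ \cite[Chapters~VII, VIII]{NSW}. Thus $H^i(\overline{\mathcal C}^\bullet)$ is finite, it vanishes for $i\geq4$, and
\[
H^3(\overline{\mathcal C}^\bullet)=\Coker\Bigl(H^2(\cG,W[p])\to\bigoplus_{v\in S}H^2(\cG_v,D_v[p])\Bigr).
\]

By \ref{H1}, the modules $W[p]$, $D_v[p]$ and $\mu_p$ are trivial. Fix an isomorphism $\mu_p\simeq\F_p$. The local invariant maps identify $H^2(\cG_v,W[p])$ with $W[p]$, and $H^2(\cG_v,D_v[p])$ with $D_v[p]=W[p]/C_v[p]$. By global class field theory, the image of $H^2(\cG,W[p])$ in $\bigoplus_{v\in S}W[p]$ consists of the tuples with sum zero. Hence
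\[
H^3(\overline{\mathcal C}^\bullet)\simeq W[p]\Big/\sum_{v\mid p}C_v[p].
\]
Since $G$ acts trivially on $W[p]$, we have $C_w[p]=C_v[p]$ for all $w\mid v$. So this quotient is zero by \ref{H2}.

Lemma~\ref{lem minimal} now gives a complex of the stated shape. By Tate's global and local Euler characteristic formulas,
\[
r_0-r_1+r_2=-g[F:\Q]+\sum_{v\mid p}[F_v:\Q_p]\dim V_v^-.\qedhere
\]
\end{proof}

\begin{prop}\label{prop key}
Suppose that $X$ is a torsion $\Lambda$-module. Then $A$ is potentially ordinary, $K$ is pseudo-null, and $\wX$ has no non-zero pseudo-null submodule.
\end{prop}
\begin{proof}
By Lemma~\ref{lem local} and \eqref{eq induced}, each $I_v$ is torsion. So $\wX$ is torsion by \eqref{eq main}. Lemma~\ref{lem complex} gives
\[
0=\rank_\Lambda\wX=\rank_\Lambda H_0(P_\bullet)+\rank_\Lambda H_2(P_\bullet)+\sum_{v\mid p}[F_v:\Q_p]\,(g-\dim V_v^-).
\]
Every term on the right is non-negative by \ref{CG1}, so every term is zero. In particular $A$ is potentially ordinary. Lemma~\ref{lem local} and \eqref{eq induced} then show that each $I_v$ is pseudo-null, and hence so is $K$.

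The module $H_2(P_\bullet)$ is a submodule of $\Lambda^{r_2}$ of rank $0$, so it vanishes. We obtain an exact sequence
\[
0\to\Lambda^{r_2}\to\Lambda^{r_1}\to Y\to0
\]
with $\wX\subseteq Y$. For a pseudo-null module $M$, both $\Hom_\Lambda(M,\Lambda^{r_1})$ and $\Ext^1_\Lambda(M,\Lambda^{r_2})$ vanish. Hence $\Hom_\Lambda(M,Y)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm nontrivial}}
Suppose that $X_f$ is pseudo-null. Then $X$ is torsion, so Proposition~\ref{prop key} applies. Let $\wX_f$ be the quotient of $\wX$ by its $\Z_p$-torsion. Since $K$ has no $\Z_p$-torsion, \eqref{eq main} gives an exact sequence
\[
0\to X_f\to\wX_f\to K\to0.
\]
So $\wX_f$ is pseudo-null. For large $k$, it is isomorphic to the submodule $p^k\wX$ of $\wX$. Hence $\wX_f=0$, and therefore $K=0$.

Thus $\bigoplus_{v\mid p}I_v$ embeds in $W^\vee\simeq\Z_p^{2g}$. Each $D_v^\vee$ with $v\mid p$ has $\Z_p$-rank $g$, so $\sum_{v\mid p}[G:G_v]\leq2$. In other words, $F_\infty$ has at most two places above $p$. By Lemma~\ref{lem exceptional}, $(A,p)$ is also exceptional, contrary to the hypothesis. Together with Lemma~\ref{lem reduction}, this proves that $X_f$ is not pseudo-null.

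If $X$ is not torsion, then $\delta(X_f)=d+1\geq2$. If $X$ is torsion, then $\delta(X_f)=d$, and $d\geq2$ by Proposition~\ref{prop key} and Lemma~\ref{lem local}. In both cases $X_f$ is not finitely generated over $\Z_p$. This property is invariant under isogeny, so it holds for the original $A$. A compact torsion-free $\Z_p$-module is a product of copies of $\Z_p$. Hence $X\otimes_{\Z_p}\Q_p$ is infinite-dimensional.

Finally, the infinite group $\Sel(A/F_\infty)[p]$ is the increasing union of the images of the groups $\Sel(A/F_n)[p]$. Therefore $s_n\to\infty$. \qed

\section{Proof of Theorem~\ref{thm growth}}\label{section growth}
Here we do not change $A$ by an isogeny. Fix $n_0$ such that \ref{H1} holds over $F_{n_0}$ and \eqref{eq Gn} holds for all $n\geq n_0$. Replace $F$ by $F_{n_0}$. For $n\geq n_0$, the group $G_n$ then consists of the $p^{n-n_0}$-th powers in $G$. The description \eqref{eq Selmer} remains valid, as it does not use \ref{H2}.

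For a cofinitely generated $\Z_p$-module $B$, put $r(B)=\dim_{\F_p}B[p]$. This function is subadditive in exact sequences and does not increase on subquotients. Put
\[
s_n'=r\bigl(\Sel(A/F_\infty)^{G_n}\bigr)=\dim_{\F_p}(X/pX)_{G_n}.
\]

\begin{lem}\label{lem coinvariants}
If $X$ is not pseudo-null, then there is $c>0$ with $s_n'\geq c\,p^{(d-1)n}$ for all large $n$.
\end{lem}
\begin{proof}
Put $k=p^{n-n_0}$. For $x\in G$ we have $x^k-1\equiv(x-1)^k\pmod p$. So $(X/pX)_{G_n}$ surjects onto $X/(pX+\fm^kX)$. The latter is the cokernel of multiplication by $p$ from $X/\fm^{k-1}X$ to $X/\fm^kX$. Comparing lengths, we get
\[
s_n'\geq\dim_{\F_p}\fm^{k-1}X/\fm^kX.
\]
For large $k$, the right side is a polynomial in $k$ of degree $\delta(X)-1\geq d-1$.
\end{proof}

The next lemma is a control argument of the usual kind, as in \cite{CH}.

\begin{lem}\label{lem control}
If $A$ is potentially ordinary, then $|s_n-s_n'|=O(p^{(d-2)n})$.
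\end{lem}
\begin{proof}
Every closed subgroup $U\subseteq G$ satisfies $\dim H^1(U,\F_p)\leq d$, and $\dim H^2(G_n,\F_p)=\binom d2$ \cite{Laz}. For a divisible module $D$, the group $H^i(U,D[p])$ surjects onto $H^i(U,D)[p]$. It follows that
\[
r(H^1(G_n,W)),\qquad r(H^2(G_n,W)),\qquad r(H^1(G_n\cap G_w,D_w))
\]
are bounded independently of $n$ and $w$.

Let $B_n\subseteq H^1(F_S/F_n,W)$ be the inverse image of $\Sel(A/F_\infty)$. The inflation--restriction sequence gives $r(B_n)=s_n'+O(1)$.

For a place $w$ of $F_n$ above $S$, extended to $F_\infty$, put
\[
L_w=\Ker\bigl(H^1(F_{n,w},W)\to H^1(F_{\infty,w},D_w)\bigr).
\]
By \ref{CG2}, $L_w$ contains the Kummer image $\kappa_w$ of $A(F_{n,w})\otimes\Q_p/\Z_p$. There are exact sequences
\begin{gather*}
0\to\Sel(A/F_n)\to B_n\to\bigoplus_{w\mid S}L_w/\kappa_w,\\
H^1(F_{n,w},C_w)\to L_w\to H^1(G_n\cap G_w,D_w).
\end{gather*}

If $w\nmid p$, then $C_w=0$, so $r(L_w)=O(1)$. If $w\mid p$, then $C_w$ has corank $g$, and the local Euler characteristic formula gives
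\[
r(L_w)\leq\dim_{\F_p}H^1(F_{n,w},C_w[p])+O(1)\leq g[F_{n,w}:\Q_p]+O(1).
\]
The subgroup $\kappa_w$ is divisible of corank $g[F_{n,w}:\Q_p]$, so it is a direct summand. In both cases $r(L_w/\kappa_w)=O(1)$.

The number of places of $F_n$ above $v\in S$ is $[G:G_nG_v]=O(p^{(d-\dim G_v)n})$. Lemma~\ref{lem local} gives $\dim G_v\geq2$, and the assertion follows.
\end{proof}

The lower bound in Theorem~\ref{thm growth} follows from Theorem~\ref{thm nontrivial} and these two lemmas. For the upper bound, put $H=\Gal(F_\infty/F(\mu_{p^\infty}))$. If $X$ is finitely generated over $\Z_p\bbr H$, then
\[
s_n'=O([H:H\cap G_n])=O(p^{(d-1)n}),
\]
and Lemma~\ref{lem control} applies again. \qed

\section{Proof of Theorem~\ref{thm faithful}}\label{section faithful}
By Lemma~\ref{lem reduction}, we may assume \ref{H1} and \ref{H2}.

\begin{prop}\label{prop centre}
Suppose that $X$ is not faithful. Then $A$ is potentially ordinary. Moreover, for every $v\in S$, the algebra $\fg_v$ contains a non-zero central element of $\fg$.
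\end{prop}
\begin{proof}
Take a non-zero $a\in\Ann_\Lambda X$. Then $X$ is torsion, so Proposition~\ref{prop key} applies. By Lemma~\ref{lem ann}, $a$ kills $\wX$, and hence $K$.

Since $\Lambda$ has infinite $\Z_p$-rank, some non-zero $b\in\Lambda$ kills $W^\vee$. For $v\in S$, we have $bI_v\subseteq K$ by \eqref{eq main}. So the non-zero element $ab$ kills $I_v$.

As $I_v$ has no $\Z_p$-torsion, we can divide $ab$ by a power of $p$ and obtain an annihilator with non-zero image in $\F_p\bbr G$. By \ref{H1}, $I_v/pI_v$ is a direct sum of $g$ or $2g$ copies of $\F_p\bbr{G/G_v}$. Thus $\F_p\bbr{G/G_v}$ is not faithful.

By Lemma~\ref{lem faithful}, $\fg_v$ contains a non-zero ideal of $\fg$. This ideal is soluble by Lemma~\ref{lem local}. Since $\fg$ is reductive, it is central.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm faithful}]
(i) For $v\in S$ with $v\nmid p$, the centre of $\fg_v$ is zero by Lemma~\ref{lem local}. So Proposition~\ref{prop centre} shows that $A$ is potentially ordinary and that $S$ contains no such place.

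(ii) Suppose that $\End(A_{\overline F})=\Z$, and let $v\mid p$. By \eqref{eq Faltings}, the centre of $\fg$ consists of scalars. By Proposition~\ref{prop centre}, every open subgroup of $G_v$ then contains an open subgroup of the scalars $\Z_p^\times$.

Choose a finite extension $L/F_v$ over which $A$ has split semistable reduction, of toric rank $t$. Then $V$ has a quotient of dimension $t$ on which the absolute Galois group of $L$ acts trivially \cite{SGA7}. Since the image of this group contains non-trivial scalars, we have $t=0$. So $A$ has good reduction $\overline A$ over the residue field of $L$. This reduction is ordinary, and $V_v^-=V_p\overline A$.

The image of Galois in $\mathrm{GL}(V_v^-)$ is topologically generated by Frobenius, so it has dimension at most $1$. It contains an open subgroup of the scalars. Hence a positive power of Frobenius is a scalar $\alpha$.

Over the corresponding finite field $\F_q$, the characteristic polynomial of the Frobenius endomorphism of $\overline A$ is
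\[
(x-\alpha)^g(x-q/\alpha)^g=(x^2-ax+q)^g.
\]
Here $a=\alpha+q/\alpha$ is a rational integer prime to $p$, with $|a|\leq2\sqrt q$. By Honda--Tate theory \cite{Tate}, there is an ordinary elliptic curve $E_0/\F_q$ with trace $a$, and $\overline A$ is isogenous to $E_0^g$ over $\F_q$.
\end{proof}

\section{Examples}\label{section examples}
In statements about faithfulness, the base field is any number field over which $G$ is a torsion-free pro-$p$-group.

\begin{example}
Let $A$ be an elliptic curve with non-integral $j$-invariant. Then $\End(A_{\overline F})=\Z$, so $X$ is faithful for every prime $p$. This recovers the faithfulness result of \cite{BZ} for division fields. It also covers $p=2,3$ and bad reduction at $p$, for instance $A=X_0(11)$ with $p=11$.
\end{example}

\begin{example}
Let $A$ be the Jacobian of $y^2=x^5-x+1$. The quintic has Galois group $S_5$, so $\End(A_{\overline\Q})=\Z$ by \cite{Zar}. Serre's open image theorem for abelian surfaces \cite{Ser} gives $d=11$. The discriminant of the quintic is $19\cdot151$, and $A$ has semistable reduction of toric rank $1$ at both primes. Hence $X$ is faithful for every $p$. Whenever $A$ is potentially ordinary at $p$, we have $s_n\geq c\,p^{10n}$ for large $n$.
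\end{example}

\begin{example}
Let $A$ be the Jacobian of $y^2=x^5+1$ and let $p\equiv1\pmod5$. Then $A$ is geometrically simple and potentially ordinary, it has complex multiplication by $\Q(\mu_5)$, and $d=3$. So $\Sel(A/F_\infty)$ has infinite corank, and $s_n\geq c\,p^{2n}$ for large $n$.
\end{example}

\end{document}
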